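\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wl}[1]{\lvert #1\rvert_{\Sigma}}
\newcommand{\tl}[1]{\lVert #1\rVert_{\Sigma}}
\newcommand{\stl}[1]{\lvert #1\rvert_{\infty}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Which Gaps Force a Reducible Representation to be Anosov?}
\author{Claude}
\date{Autonomous unpublished manuscript}

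\begin{document}

\begin{abstract}
Lahn proved that a reducible representation of a non-elementary hyperbolic group is Anosov exactly when certain logarithmic eigenvalue gaps of its blocks grow linearly in the length $n$ of a group element. We show that far less is needed. A gap within a block need only exceed $2\log n$ by a divergent amount, and a gap between two blocks need only be bounded below by a negative power of $n$. The first statement also applies to irreducible representations, where it strengthens the criteria of Kapovich--Leeb--Porti, Bochi--Potrie--Sambarino, and Kassel--Potrie. We give a parallel criterion for singular values in which both thresholds are sharp. As an application, we prove that every facet of Lahn's convex deformation domains has a rational normal, and we determine exactly which polytopes occur for two-block representations of free groups.
\end{abstract}

\maketitle

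\section{Introduction}

A finitely generated Fuchsian or Kleinian group is convex cocompact precisely when its elements displace a base point by an amount which grows linearly in word length. The Anosov representations of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12} have a similar description in higher rank. Kapovich--Leeb--Porti \cite{KLP18} and Bochi--Potrie--Sambarino \cite{BPS19} characterized them by the linear growth of a logarithmic singular value gap, and Kassel--Potrie \cite{KP22} by the linear growth of a logarithmic eigenvalue gap.

Reducible Anosov representations were studied by Barbot \cite{Bar10} for surface groups in dimension three, and by Lahn \cite{Lah23,Lah24} in general. The main theorem of \cite{Lah24} expresses the Anosov condition as the linear growth of finitely many gaps between eigenvalues of the diagonal blocks. The purpose of this article is to replace linear growth by much weaker conditions, and to apply the method to the shape of the associated deformation spaces.

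To state the results, let $\Gamma$ be a non-elementary word hyperbolic group with a finite symmetric generating set $\Sigma$. We write $\wl{\gamma}$ for word length and $\tl{\gamma}$ for \emph{translation length}, the least word length of a conjugate of $\gamma$. Let $V$ be a finite-dimensional vector space over $\K\in\{\R,\C\}$, and let $\sU=(U_j)_{j=1}^m$ be a direct sum decomposition of $V$ into subspaces of dimensions $d_j>0$. A representation $\rho\colon\Gamma\to\GL(V)$ is \emph{block upper triangular} if it preserves each $U_1\oplus\dots\oplus U_j$. Its diagonal blocks $\eta_j\colon\Gamma\to\GL(U_j)$ then form its \emph{block diagonalization} $\eta=\bigoplus_j\eta_j$. Eigenvalue magnitudes are denoted $\lambda_1\geq\lambda_2\geq\dotsb$, and singular values, for any fixed inner products, are denoted $\sigma_1\geq\sigma_2\geq\dotsb$.

Let $\theta\subseteq\Delta_V=\{1,\dots,\dim V-1\}$. A family $Q=(q_{j,k})$ of integers $0\leq q_{j,k}\leq d_j$, indexed by $1\leq j\leq m$ and $k\in\theta$, is \emph{admissible} if $\sum_jq_{j,k}=k$ for all $k\in\theta$. A \emph{triple} of $Q$ is a triple $(i,j,k)$ with $q_{i,k}>0$ and $q_{j,k}<d_j$. We call it \emph{internal} if $i=j$ and \emph{mixed} otherwise. Its eigenvalue gap and singular value gap are
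\[
g^{\eta}_{i,j,k}(\gamma)=\log\frac{\lambda_{q_{i,k}}(\eta_i(\gamma))}{\lambda_{q_{j,k}+1}(\eta_j(\gamma))},
\qquad
s^{\eta}_{i,j,k}(\gamma)=\log\frac{\sigma_{q_{i,k}}(\eta_i(\gamma))}{\sigma_{q_{j,k}+1}(\eta_j(\gamma))}.
\]
By \cite[Theorem~1]{Lah24}, $\rho$ is $P_\theta$-Anosov if and only if, for some admissible $Q$, every $g^\eta_{i,j,k}(\gamma)$ grows at least linearly in $\tl{\gamma}$. This $Q$ is unique, and is called the \emph{large eigenvalue configuration} of $\rho$. Our main result is the following.

\begin{maintheorem}\label{thm:main}
Let $\rho\colon\Gamma\to\GL(V)$ be block upper triangular with block diagonalization $\eta$, let $\theta\subseteq\Delta_V$, and let $Q$ be admissible. The following are equivalent:
\begin{enumerate}
\item $\rho$ is $P_\theta$-Anosov with large eigenvalue configuration $Q$.
\item For each internal triple,
\[
g^\eta_{j,j,k}(\gamma)-2\log\tl{\gamma}\to+\infty\quad\text{as }\tl{\gamma}\to\infty,
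\]
and for each mixed triple there is $r>0$ so that
\[
g^\eta_{i,j,k}(\gamma)\geq\tl{\gamma}^{-r}\quad\text{whenever $\tl{\gamma}$ is sufficiently large}.
\]
\item As $\wl{\gamma}\to\infty$, we have $s^\eta_{j,j,k}(\gamma)-2\log\wl{\gamma}\to+\infty$ for each internal triple and $s^\eta_{i,j,k}(\gamma)\to+\infty$ for each mixed triple.
\end{enumerate}
\end{maintheorem}

Thus the hypothesis on mixed eigenvalue gaps even allows them to tend to zero. Taking $m=1$, we see that an arbitrary representation $\rho$ of $\Gamma$ is $P_k$-Anosov as soon as the ratio $\lambda_k(\rho(\gamma))/\lambda_{k+1}(\rho(\gamma))$ grows faster than quadratically in $\tl{\gamma}$, whereas the criterion of \cite{KP22} asks for exponential growth. For singular values, hyperbolicity need not be assumed.

\begin{maintheorem}\label{thm:quadratic}
Let $G$ be a group with a finite symmetric generating set $\Sigma$, let $\rho\colon G\to\GL(V)$ be a representation, and let $k\in\Delta_V$. If
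\[
\frac{1}{\wl{\gamma}^{2}}\cdot\frac{\sigma_k(\rho(\gamma))}{\sigma_{k+1}(\rho(\gamma))}\to\infty\quad\text{as }\wl{\gamma}\to\infty,
\]
then $\sigma_k(\rho(\gamma))/\sigma_{k+1}(\rho(\gamma))$ grows exponentially in $\wl{\gamma}$. Hence $G$ is word hyperbolic and $\rho$ is $P_k$-Anosov.
\end{maintheorem}

Logarithmic lower bounds on singular value gaps were used by Gu\'eritaud--Guichard--Kassel--Wienhard \cite[Theorem~1.1]{GGKW17} to construct continuous boundary maps. Tsouvalas \cite[Corollary~1.2]{Tso20} characterized Anosov representations of hyperbolic groups by a lower bound $c\log\wl{\gamma}-C$ with $c>1$, together with a second hypothesis comparing $\rho(\gamma^2)$ with $\rho(\gamma)$. Theorem~\ref{thm:quadratic} shows that no second hypothesis is needed beyond $2\log\wl{\gamma}$. It is also a quantitative, higher rank analogue of the fact that subexponentially distorted subgroups of hyperbolic groups are quasiconvex; see \cite{Kap01}.

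\begin{maintheorem}\label{thm:sharp}
Let $\Gamma$ be free of rank two. Theorem~\ref{thm:main} becomes false if either of the two quantities in \textup{(3)} is only required to be bounded below. It also becomes false if $\tl{\gamma}^{-r}$ in \textup{(2)} is replaced by $e^{-r\tl{\gamma}}$.
\end{maintheorem}

So both singular value thresholds are exact. We do not determine the exact eigenvalue thresholds; see Question~\ref{que:open}.

We now turn to deformations. Let $\zeta=\bigoplus_j\zeta_j$ be \emph{block normalized}, meaning that $\lvert\det\zeta_j\rvert=1$ for all $j$, and put $D_\sU=\{x\in\R^m:\sum_jd_jx_j=0\}$. For $\varphi\in\hom(\Gamma,D_\sU)$, let $\zeta^\varphi=\bigoplus_je^{\varphi_j}\zeta_j$. For $\theta\neq\emptyset$, Lahn \cite[Theorems~2 and~3]{Lah24} showed that
\[
A^\sU_\theta(\zeta)=\{\varphi\in\hom(\Gamma,D_\sU):\zeta^\varphi\text{ is $P_\theta$-Anosov}\}
\]
is bounded, open and convex, and described it by inequalities when $\zeta$ is itself $P_\theta$-Anosov. He asked whether it is then a polytope, and whether finitely many elements of $\Gamma$ suffice in his description. The example behind Theorem~\ref{thm:sharp}, which rests on the norm studied by McShane--Rivin \cite{MR95}, answers both questions negatively in general (Proposition~\ref{prop:torus}). The next two theorems address which polytopes do occur. By a \emph{facet hyperplane} of a convex open set $A$ we mean an affine hyperplane $H$ so that $H\cap\partial A$ has non-empty interior in $H$.

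\begin{maintheorem}\label{thm:facets}
Suppose that $\theta$ and $A=A^\sU_\theta(\zeta)$ are non-empty. The representations $\zeta^\varphi$ with $\varphi\in A$ have a common large eigenvalue configuration $Q$, and the following hold:
\begin{enumerate}
\item $A$ is the interior of the set of $\varphi$ which satisfy $\varphi_j-\varphi_i\leq g^\zeta_{i,j,k}$ on $\Gamma$ for all mixed triples of $Q$.
\item For each $\varphi\in\partial A$, there are a mixed triple, a constant $c>0$, and infinite order elements $\gamma_n$ so that $\log\tl{\gamma_n}=o(n)$ and $0\leq g^{\zeta^\varphi}_{i,j,k}(\gamma_n)\leq e^{-cn}$ for all large $n$.
\item Each facet hyperplane of $A$ is a level set of $\varphi\mapsto\varphi_j(\gamma)-\varphi_i(\gamma)$ for some $i\neq j$ and $\gamma\in\Gamma$.
\end{enumerate}
\end{maintheorem}

Part (1) is a small extension of Lahn's description, and the substance lies in (2) and (3). Sequences with gaps tending to zero, along with an ending lamination, were obtained by Bobb--Farre \cite[Main Theorem~A]{BF26} for coaffine representations of groups dividing a strictly convex domain.

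When $m=2$, we identify $\hom(\Gamma,D_\sU)$ with $\hom(\Gamma,\R)$ by $\psi=\varphi_2-\varphi_1$. A polytope in this space has \emph{rational normals} if each of its facets lies in a level set of a non-zero functional $\psi\mapsto\psi(\gamma)$ with $\gamma\in\Gamma$.

\begin{maintheorem}\label{thm:polytopes}
Suppose that $\Gamma$ is free. A non-empty bounded open convex polytope in $\hom(\Gamma,\R)$ equals $A^\sU_\theta(\zeta)$ for some $V$, $\theta$, and block normalized $\zeta$ with two blocks if and only if it has rational normals. In that case, one may take $\theta=\{1\}$.
\end{maintheorem}

In particular, for free groups every non-empty bounded convex open subset of $\hom(\Gamma,\R)$ is a Hausdorff limit of Lahn's domains. Moreover, $A^\sU_\theta(\zeta)$ can be non-empty without containing $0$.

\section{Background, Notation, and Preliminary Lemmas}

The letters $C$ and $c$ denote positive constants which may change from line to line.

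\subsection{Hyperbolic Groups and Homogeneous Functions}

Let $\stl{\gamma}=\lim_n\wl{\gamma^n}/n$ be the stable length. We use the following standard facts; see \cite{CDP90} and \cite[Chapters III.H and III.$\Gamma$]{BH99}.

\begin{fact}\label{fact:hyp}
\begin{enumerate}
\item $\tl{\gamma}-C\leq\stl{\gamma}\leq\tl{\gamma}$ for all $\gamma$, and $\stl{\gamma}\geq c\tl{\gamma}$ for all infinite order $\gamma$.
\item If $\gamma_n$ and $\gamma_n^{-1}$ converge to distinct points of $\partial\Gamma$, then $\wl{\gamma_n}-\tl{\gamma_n}$ is bounded.
\item For large $n_0$, every $n_0$-local geodesic in the Cayley graph is a quasi-geodesic.
\item Every orbit of $\Gamma$ in $\partial\Gamma$ is infinite, and $[\Gamma,\Gamma]$ has an element of infinite order.
\end{enumerate}
\end{fact}

A function $F\colon\Gamma\to\R$ is \emph{homogeneous} if $F(\gamma^n)=nF(\gamma)$ for all $n\geq1$. It then vanishes on torsion elements. We say that such an $F$ \emph{grows linearly} if $F(\gamma)\geq c\tl{\gamma}-C$ for all $\gamma$. By taking powers and using Fact~\ref{fact:hyp}(1), this is equivalent to a bound $F(\gamma)\geq c\stl{\gamma}$. In that case $F$ has a positive lower bound on the infinite order elements. Eigenvalue gaps are homogeneous class functions.

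\subsection{Eigenvalues, Singular Values, and Anosov Representations}

Exterior powers and tensor products carry the induced inner products, and $\norm{A}=\sigma_1(A)$. Thus $\norm{\wedge^kA}=\sigma_1(A)\dotsm\sigma_k(A)$ and $\norm{A\otimes B}=\norm{A}\norm{B}$, and likewise for eigenvalue magnitudes. For invertible $A$, put
\[
\varepsilon(A)=\frac{\norm{\wedge^2A}}{\norm{A}^2}=\frac{\sigma_2(A)}{\sigma_1(A)},
\]
understood to be $0$ in dimension one. If $k$ is positive and less than the dimension, then
\begin{equation}\label{eq:wedge}
\varepsilon(\wedge^kA)=\frac{\sigma_{k+1}(A)}{\sigma_k(A)}=\frac{\norm{\wedge^{k-1}A}\,\norm{\wedge^{k+1}A}}{\norm{\wedge^kA}^2}.
\end{equation}
Also $\varepsilon(A\otimes B)=\max\{\varepsilon(A),\varepsilon(B)\}$.

\begin{theorem}[\cite{KLP18,BPS19}, {\cite[Proposition~1.2]{KP22}}]\label{thm:known}
Let $\rho$ be a representation of a finitely generated group in $\GL(V)$, and let $k\in\Delta_V$. The group is word hyperbolic and $\rho$ is $P_k$-Anosov if and only if there is a bound $\varepsilon(\wedge^k\rho(\gamma))\leq Ce^{-c\wl{\gamma}}$. For the hyperbolic group $\Gamma$, this holds if and only if $\log(\lambda_k/\lambda_{k+1})\circ\rho$ grows linearly.
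\end{theorem}

The complex case follows from the real one by restriction of scalars. A representation is $P_\theta$-Anosov if it is $P_k$-Anosov for each $k\in\theta$. Since a block upper triangular representation has the same eigenvalues as its block diagonalization, Lahn's theorem may be stated as follows.

\begin{theorem}[{\cite[Theorem~1]{Lah24}}]\label{thm:lahn}
A block upper triangular representation of $\Gamma$ with block diagonalization $\eta$ is $P_\theta$-Anosov if and only if there is an admissible family $Q$ so that $g^\eta_{i,j,k}$ grows linearly for every triple of $Q$.
\end{theorem}

In this situation all the gaps are positive at any infinite order $\gamma$. So $q_{j,k}$ counts the eigenvalues of $\eta_j(\gamma)$ among the $k$ largest of $\eta(\gamma)$, and the single transformation $\eta(\gamma)$ determines $Q$.

Every representation has a semisimplification, which has the same eigenvalues and is a limit of its conjugates. By a theorem of Chevalley, tensor products and exterior powers of finite-dimensional semisimple representations over $\K$ are semisimple. The following standard trace argument replaces the theorem of Abels--Margulis--Soifer \cite{AMS95} for our purposes.

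\begin{lemma}\label{lem:trace}
Let $\tau$ be a semisimple representation of $\Gamma$, and let $S\subseteq\Gamma$ be a finite set so that $\tau(S)$ spans the algebra $\mathcal{A}=\operatorname{span}_\K\tau(\Gamma)$. Then $\norm{\tau(\gamma)}\leq C\max_{\delta\in S}\lambda_1(\tau(\gamma\delta))$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The kernel of the form $(A,B)\mapsto\tr(AB)$ on $\mathcal{A}$ is an ideal. Its elements are nilpotent, since all their powers are traceless, so it lies in the Jacobson radical. The radical is zero because $\mathcal{A}$ has a faithful semisimple module. Hence $A\mapsto\max_{\delta\in S}\lvert\tr(A\tau(\delta))\rvert$ is a norm on $\mathcal{A}$. It is equivalent to the operator norm, and $\lvert\tr\rvert\leq C\lambda_1$.
\end{proof}

\subsection{Words and Subshifts}

A \emph{language} is a set $\cL$ of finite words in the alphabet $\Sigma$ which is closed under taking (consecutive) subwords. The geodesic words form a language $\cG$. We write $\lvert w\rvert$ for the number of letters of $w$, and we evaluate representations on words in the obvious way. Let $\cL^{(n_0)}$ be the language of words whose subwords of length at most $n_0$ all lie in $\cL$.

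Let $Y(\cL)$ be the compact space of sequences $y=y_1y_2\dotsm$ whose finite subwords all lie in $\cL$. It is non-empty if $\cL$ is infinite. We denote the shift by $T$ and put $S_nf=\sum_{t=0}^{n-1}f\circ T^t$. A function $f$ on $Y(\cL)$ is \emph{H\"older} if there is a bound $\lvert f(y)-f(y')\rvert\leq Ce^{-cn}$ whenever $y$ and $y'$ have the same first $n$ letters.

The next lemma and its proof are due to Bressaud--Quas \cite{BQ07}.

\begin{lemma}\label{lem:BQ}
Let $Z$ be a non-empty set of sequences in $\Sigma$ with $T(Z)\subseteq Z$. There are non-empty words $w_n$ with $\log\lvert w_n\rvert=o(n)$ so that each subword of length $n$ of $w_nw_nw_n\dotsm$ is a prefix of a point of $Z$.
\end{lemma}

\begin{proof}
Let $b_n$ be the number of words of length $n$ which occur in $Z$, or equivalently which are prefixes of points of $Z$. This sequence is submultiplicative, so there is $h\geq0$ with $e^{hn}\leq b_n\leq e^{hn+o(n)}$. Form a directed graph on these $b_n$ words, with an edge from $u$ to $v$ when $uv$ occurs in $Z$. Let $l=\lfloor b_ne^{1-hn}\rfloor+1$, so that $\log l=o(n)$.

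Suppose that there is no directed cycle of length at most $l$. Then a directed walk with $l$ vertices has no repeated vertex. It is also determined by its set of vertices, because a second ordering would contain an edge going backwards in the first and so create a cycle. Therefore
\[
e^{hnl}\leq b_{nl}\leq\binom{b_n}{l}\leq\Bigl(\frac{eb_n}{l}\Bigr)^l<e^{hnl},
\]
which is absurd. So such a cycle exists, and we let $w_n$ be the concatenation of its vertices.
\end{proof}

\section{Thresholds for the Anosov Condition}

\subsection{Singular Values of Products of Linear Transformations}

In this subsection, $\rho$ is a representation of any group generated by the finite set $\Sigma$. Our starting point is that a mixed second difference of $\log\norm{\cdot}$ vanishes on transformations of rank one. The resulting estimate is in the spirit of the avalanche principle of Goldstein--Schlag \cite{GS01}; compare also \cite{BGo09,BM19}, where exponential decay of $\varepsilon$ is the hypothesis.

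\begin{lemma}\label{lem:second}
Let $A$, $B$, $B'$ be invertible, and suppose that $B$, $B'$ and their inverses have norm at most $M$. Then
\[
\bigl\lvert\log\norm{BAB'}-\log\norm{BA}-\log\norm{AB'}+\log\norm{A}\bigr\rvert\leq3M^4\varepsilon(A).
\]
\end{lemma}

\begin{proof}
We may assume that $\norm{A}=1$. The singular value decomposition gives $A_0$ of rank one with $\norm{A_0}=1$ and $\norm{A-A_0}=\varepsilon(A)$. Since $A_0$ has rank one, $\norm{BA_0B'}=\norm{BA_0}\norm{A_0B'}$. The numbers $\norm{BAB'}$ and $\norm{BA_0B'}$ are at least $M^{-2}$ and differ by at most $M^2\varepsilon(A)$, so their logarithms differ by at most $M^4\varepsilon(A)$. The same holds with $B$ or $B'$ omitted.
\end{proof}

Write $L(w)=\log\norm{\rho(w)}$. For a language $\cL$, let $\varepsilon_\cL(n)$ be the maximum of $\varepsilon(\rho(w))$ over the words $w\in\cL$ of length $n$, or $0$ if there are none. We say that $\rho$ is \emph{dominated on $\cL$} if $\varepsilon_\cL(n)$ decays exponentially. Part (1) below is the key point. Parts (2)--(4) are familiar properties of dominated cocycles, which the same computation proves.

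\begin{proposition}\label{prop:language}
Let $\cL$ be a language.
\begin{enumerate}
\item If $n^2\varepsilon_\cL(n)\to0$, then $\rho$ is dominated on $\cL$.
\end{enumerate}
Whenever $\rho$ is dominated on $\cL$, the following also hold:
\begin{enumerate}
\setcounter{enumi}{1}
\item $0\leq L(u)+L(v)-L(uv)\leq C$ whenever $uv\in\cL$.
\item $\rho$ is dominated on $\cL^{(n_0)}$ for all large $n_0$.
\item There is a H\"older function $f_\rho$ on $Y(\cL)$ so that $\lvert S_nf_\rho(y)-L(y_1\dotsm y_n)\rvert\leq C$ for all $n$ and $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $uv\in\cL$ have length $n$. Let $u_a$ consist of the last $a$ letters of $u$, and $v_b$ of the first $b$ letters of $v$. Since $L$ vanishes on the empty word, telescoping in both indices gives
\[
L(uv)-L(u)-L(v)=\sum_{a=1}^{\lvert u\rvert}\sum_{b=1}^{\lvert v\rvert}\bigl(L(u_av_b)-L(u_av_{b-1})-L(u_{a-1}v_b)+L(u_{a-1}v_{b-1})\bigr).
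\]
By Lemma~\ref{lem:second}, the summand has magnitude at most $C_0\varepsilon_\cL(a+b-2)$, where $C_0$ depends only on $\rho(\Sigma)$. At most $t+1$ pairs have $a+b-2=t$, so
\begin{equation}\label{eq:defect}
0\leq L(u)+L(v)-L(uv)\leq E_\cL(n):=C_0\sum_{t=0}^{n-2}(t+1)\varepsilon_\cL(t).
\end{equation}
As $\norm{\wedge^2\rho(\cdot)}$ is submultiplicative, it follows that
\begin{equation}\label{eq:submult}
\varepsilon_\cL(a+b)\leq e^{2E_\cL(a+b)}\varepsilon_\cL(a)\varepsilon_\cL(b).
\end{equation}

(1) The hypothesis gives $E_\cL(n)=o(\log n)$. Applying \eqref{eq:submult} with $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, we obtain $\varepsilon_\cL(n)\leq n^{-4+o(1)}$. Hence $E_\cL$ is in fact bounded, say by $E$. By \eqref{eq:submult} again, $e^{2E}\varepsilon_\cL$ is a submultiplicative sequence. It tends to zero, and so it decays exponentially.

(2) This is immediate from \eqref{eq:defect}.

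(3) Choose $K$ so that $\varepsilon_\cL(n)\leq Kn^{-3}$ for all $n\geq1$, and put
\[
E=C_0\Bigl(1+K\sum_{t\geq1}(t+1)t^{-3}\Bigr).
\]
Let $n_0\geq1$ satisfy $n_0^3\geq3^6e^{2E}K$, and put $\cL'=\cL^{(n_0)}$. We claim that $\varepsilon_{\cL'}(n)\leq Kn^{-3}$ for all $n\geq1$. This is clear for $n\leq n_0$. If $n>n_0$ and the claim holds below $n$, then $E_{\cL'}(n)\leq E$, and \eqref{eq:submult} gives
\[
\varepsilon_{\cL'}(n)\leq e^{2E}K^2(n/3)^{-6}\leq Kn^{-3}.
\]
The claim follows by induction, and we conclude by (1).

(4) Let $f_n(y)=L(y_1\dotsm y_n)-L(y_2\dotsm y_n)$. Lemma~\ref{lem:second} gives $\lvert f_{n+1}-f_n\rvert\leq C_0\varepsilon_\cL(n-1)$. So $f_n$ converges uniformly at an exponential rate, and its limit $f_\rho$ is H\"older. Moreover,
\[
S_nf_\rho(y)=\lim_{t\to\infty}\bigl(L(y_1\dotsm y_t)-L(y_{n+1}\dotsm y_t)\bigr),
\]
which is within $C$ of $L(y_1\dotsm y_n)$ by (2).
\end{proof}

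\subsection{Gaps Within a Block}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By \eqref{eq:wedge}, Proposition~\ref{prop:language}(1) applies to $\wedge^k\rho$ and the language of geodesic words of $G$. This gives the exponential growth, and Theorem~\ref{thm:known} gives the rest.
\end{proof}

To pass from eigenvalues to singular values, we follow the strategy of \cite{KP22,Tso20}, which is to semisimplify and then multiply by an element of a finite set.

\begin{proposition}\label{prop:internal}
Let $\rho\colon\Gamma\to\GL(V)$ be a representation and let $k\in\Delta_V$. If
\[
\log\frac{\lambda_k(\rho(\gamma))}{\lambda_{k+1}(\rho(\gamma))}-2\log\tl{\gamma}\to+\infty\quad\text{as }\tl{\gamma}\to\infty,
\]
then $\rho$ is $P_k$-Anosov.
\end{proposition}

\begin{proof}
The hypothesis and conclusion depend only on eigenvalues, so we may assume that $\rho$ is semisimple. Then so is $\tau=\wedge^{k-1}\rho\otimes\wedge^{k+1}\rho$. Suppose that $\rho$ is not $P_k$-Anosov. By Theorem~\ref{thm:quadratic} and \eqref{eq:wedge}, there are $\gamma_n\in\Gamma$ with $\wl{\gamma_n}\to\infty$ and
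\[
\frac{\norm{\wedge^k\rho(\gamma_n)}^2}{\norm{\tau(\gamma_n)}}\leq C\wl{\gamma_n}^2.
\]
After passing to a subsequence, $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ for some $x,y\in\partial\Gamma$.

Choose a finite set $S_0\subseteq\Gamma$ whose image spans $\operatorname{span}_\K\tau(\Gamma)$. The orbit of $y$ is infinite, so there is $\beta\in\Gamma$ with $\beta^{-1}y\notin S_0x$. The image of $S=\beta S_0$ spans the same algebra, and $\delta^{-1}y\neq x$ for all $\delta\in S$. By Lemma~\ref{lem:trace}, along a further subsequence a single $\delta\in S$ satisfies $\lambda_1(\tau(\gamma_n\delta))\geq c\norm{\tau(\gamma_n)}$.

Now $\gamma_n\delta\to x$ and $(\gamma_n\delta)^{-1}\to\delta^{-1}y\neq x$, so $\tl{\gamma_n\delta}\geq\wl{\gamma_n}-C$ by Fact~\ref{fact:hyp}(2). Also $\lambda_1(\wedge^k\rho(\gamma_n\delta))\leq C\norm{\wedge^k\rho(\gamma_n)}$. For large $n$, we conclude that
\[
\frac{\lambda_k(\rho(\gamma_n\delta))}{\lambda_{k+1}(\rho(\gamma_n\delta))}=\frac{\lambda_1(\wedge^k\rho(\gamma_n\delta))^2}{\lambda_1(\tau(\gamma_n\delta))}\leq C\tl{\gamma_n\delta}^2,
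\]
contrary to the hypothesis.
\end{proof}

\subsection{Gaps Between Blocks}

We next show that a non-negative mixed gap either grows linearly or takes extremely small values. This is modelled on the superpolynomial periodic approximation theorems of Bressaud--Quas \cite{BQ07} for Birkhoff averages, Morris \cite{Mor10} for the joint spectral radius, and Bochi--Garibaldi \cite{BGa19} for fiber-bunched cocycles. In particular, the idea of finding domination over the set of extremal sequences comes from \cite{Mor10}. We need a version for the ratio of two cocycles over a hyperbolic group.

\begin{proposition}\label{prop:dichotomy}
Let $\alpha$ and $\tau$ be representations of $\Gamma$ on non-zero finite-dimensional spaces, with $\alpha$ dominated on $\cG$. Put $F(\gamma)=\log\lambda_1(\alpha(\gamma))-\log\lambda_1(\tau(\gamma))$.
\begin{enumerate}
\item If $F\geq0$ and $F$ does not grow linearly, then there are $c>0$ and infinite order elements $\gamma_n$ so that
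\begin{equation}\label{eq:fast}
\log\tl{\gamma_n}=o(n)\qquad\text{and}\qquad F(\gamma_n)\leq e^{-cn}\text{ for all large }n.
\end{equation}
\item $F$ grows linearly if and only if $\norm{\alpha(\gamma)}/\norm{\tau(\gamma)}\to\infty$ as $\wl{\gamma}\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\leq p\leq\dim\tau$, put
\[
R_p(w)=\frac{\norm{\wedge^p\tau(w)}}{\norm{\alpha(w)}^p},\qquad M_p(n)=\max\{R_p(w):w\in\cG,\ \lvert w\rvert=n\}.
\]
By Proposition~\ref{prop:language}(2), there is $K\geq1$, depending only on $\alpha$, so that
\begin{equation}\label{eq:R}
R_p(uv)\leq K^pR_p(u)R_p(v)\qquad\text{whenever }uv\in\cG.
\end{equation}
So $K^pM_p$ is submultiplicative. Either $M_p(n)\geq K^{-p}$ for all $n\geq1$, or $M_p$ tends to zero exponentially, in which case we say that it \emph{decays}. If $M_1$ decays, then $F(\gamma)=-\lim_n\frac1n\log R_1(\gamma^n)\geq c\stl{\gamma}$, so $F$ grows linearly. We will prove the following.

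\smallskip
\noindent\emph{Claim. If $\tau$ is semisimple, $F\geq0$, and $M_1$ does not decay, then there are infinite order elements $\gamma_n$ satisfying \eqref{eq:fast}.}
\smallskip

Part (1) follows by applying the claim to the semisimplification of $\tau$, which has the same $F$. Part (2) says that $F$ grows linearly if and only if $M_1$ decays, and we have seen one direction. For the other, suppose that $F$ grows linearly. Then $F\geq0$, and no sequence of infinite order elements satisfies \eqref{eq:fast}. By the claim, the semisimplification of $\tau$ has $M_1(n)<K^{-1}$ for some $n$. This is an open condition, so it holds for a conjugate of $\tau$. Hence $M_1$ decays for that conjugate, and so also for $\tau$. It remains to prove the claim.

\smallskip
\noindent\emph{Step 1: a language on which an exterior power of $\tau$ is dominated.}
By Lemma~\ref{lem:trace} and the inequality $F\geq0$,
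\[
\norm{\tau(\gamma)}\leq C\max_{\delta\in S}\lambda_1(\alpha(\gamma\delta))\leq C\norm{\alpha(\gamma)}
\]
for all $\gamma$. So each $R_p\leq R_1^p$ is bounded above on all words, geodesic or not.

Let $p\geq1$ be the largest index for which $M_p$ does not decay. Let $\cL$ consist of all subwords of those $w\in\cG$ with $R_p(w)\geq K^{-p}$. This is an infinite language. By \eqref{eq:R} and the upper bound on $R_p$, we have $R_p\geq c$ on $\cL$. If $p<\dim\tau$, then \eqref{eq:wedge} gives
\[
\varepsilon(\wedge^p\tau(w))=\frac{R_{p-1}(w)R_{p+1}(w)}{R_p(w)^2}\leq CM_{p+1}(\lvert w\rvert)\qquad\text{for }w\in\cL,
\]
so $\wedge^p\tau$ is dominated on $\cL$. If $p=\dim\tau$, this holds trivially.

By Proposition~\ref{prop:language}(3), we may fix $n_0$ so that $\alpha$ and $\wedge^p\tau$ are both dominated on $\cL^{(n_0)}$ and Fact~\ref{fact:hyp}(3) applies. On $Y=Y(\cL^{(n_0)})$, Proposition~\ref{prop:language}(4) gives a H\"older function $f=pf_\alpha-f_{\wedge^p\tau}$ with
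\begin{equation}\label{eq:birkhoff}
\lvert S_nf(y)+\log R_p(y_1\dotsm y_n)\rvert\leq C.
\end{equation}
In particular, the sums $S_nf$ are uniformly bounded below on $Y$, and uniformly bounded on the non-empty subset $Y(\cL)$.

\smallskip
\noindent\emph{Step 2: making $f$ non-negative.}
We use the usual construction of a sub-action, known as the Ma\~n\'e lemma; see for instance \cite{CLT01}. Put
\[
\Phi(y)=\inf\{S_{\lvert w\rvert}f(wy):w\text{ is a possibly empty word with }wy\in Y\}.
\]
Then $-C\leq\Phi\leq0$ and $\Phi(Ty)\leq\Phi(y)+f(y)$. Suppose that $y,y'\in Y$ have the same first $n\geq n_0$ letters. Then $wy\in Y$ if and only if $wy'\in Y$, and the corresponding sums differ by at most $C\sum_{t>n}e^{-ct}$. So $\Phi$ is H\"older, and
\[
f^*=f+\Phi-\Phi\circ T
\]
is H\"older and non-negative. Fix $z\in Y(\cL)$. The sums $S_nf^*(z)$ are bounded, so $f^*(T^nz)\to0$. Hence $f^*$ vanishes on the set $Z\subseteq Y(\cL)$ of subsequential limits of $(T^nz)_n$. This set is non-empty and satisfies $T(Z)\subseteq Z$.

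\smallskip
\noindent\emph{Step 3: closing up.}
Let $w_n$ be the words given by Lemma~\ref{lem:BQ} for $Z$, and let $\gamma_n\in\Gamma$ be the element represented by $w_n$. Take $n\geq n_0$; earlier terms are irrelevant. The periodic sequence $y=w_nw_n\dotsm$ lies in $Y$. It is an $n_0$-local geodesic, so $\gamma_n$ has infinite order, and $1\leq\tl{\gamma_n}\leq\lvert w_n\rvert=e^{o(n)}$. Applying \eqref{eq:birkhoff} to the powers of $w_n$ gives
\[
S_{\lvert w_n\rvert}f(y)=p\log\lambda_1(\alpha(\gamma_n))-\log\lambda_1(\wedge^p\tau(\gamma_n))\geq pF(\gamma_n).
\]
On the other hand, each shift of $y$ has the same first $n$ letters as a point of $Z$. Since $y$ is periodic,
\[
S_{\lvert w_n\rvert}f(y)=S_{\lvert w_n\rvert}f^*(y)\leq C\lvert w_n\rvert e^{-cn}.
\]
After decreasing $c$, we obtain \eqref{eq:fast}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lahn}, condition (1) says that $g^\eta_{i,j,k}$ grows linearly for every triple. For an internal triple, linear growth is equivalent to the corresponding condition in (2) by Proposition~\ref{prop:internal}, and to the one in (3) by Theorems~\ref{thm:quadratic} and~\ref{thm:known}. We may therefore assume that all internal gaps grow linearly, and consider a mixed triple $(i,j,k)$.

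Write $a=q_{i,k}$ and $b=q_{j,k}$, and put
\begin{equation}\label{eq:pair}
\alpha=\wedge^a\eta_i\otimes\wedge^b\eta_j,\qquad\tau=\wedge^{a-1}\eta_i\otimes\wedge^{b+1}\eta_j.
\end{equation}
Either $\wedge^a\eta_i$ is one-dimensional, or $(i,i,k)$ is an internal triple and $\eta_i$ is $P_a$-Anosov. In both cases $\wedge^a\eta_i$ is dominated on $\cG$. The same holds for $\wedge^b\eta_j$, and hence for $\alpha$. In the notation of Proposition~\ref{prop:dichotomy},
\[
g^\eta_{i,j,k}=F,\qquad s^\eta_{i,j,k}=\log\norm{\alpha}-\log\norm{\tau}.
\]
Part (2) of that proposition shows that $F$ grows linearly if and only if $s^\eta_{i,j,k}\to+\infty$.

Linear growth clearly implies the mixed condition in (2). Conversely, assume that condition. Taking powers shows that $F>0$ on infinite order elements, so $F\geq0$. If $F$ does not grow linearly, let $\gamma_n$ be as in \eqref{eq:fast}. Since $0<F(\gamma_n)\to0$ and only finitely many conjugacy classes have translation length below a given bound, $\tl{\gamma_n}\to\infty$. So $e^{-cn}\geq\tl{\gamma_n}^{-r}=e^{-o(n)}$ for large $n$, a contradiction.
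\end{proof}

Internal gaps cannot be treated in the same way as mixed ones. The fiber group of a closed hyperbolic $3$-manifold fibering over the circle lifts to $\SL_2(\C)$. Its non-trivial elements have eigenvalue gaps bounded below by a positive constant, but it is not convex cocompact.

\subsection{Examples at the Thresholds}

In this subsection, $\Gamma$ is free of rank two. Identify it with the fundamental group of a hyperbolic one-holed torus with geodesic boundary, and let $\omega\colon\Gamma\to\SL_2(\R)$ lift the holonomy. Then $\ell=\log\lambda_1\circ\omega$ is half of the geodesic length, and it grows linearly. The representation $\zeta=\omega\oplus1$ is block normalized and $P_1$-Anosov, with configuration $(q_{1,1},q_{2,1})=(1,0)$. For $\psi\in\hom(\Gamma,\R)$, the only mixed gap of $\omega\oplus e^\psi$ for this family is $\ell-\psi$. Evaluating on a non-trivial commutator shows that no other configuration is possible. So $\omega\oplus e^\psi$ is $P_1$-Anosov exactly when $\ell-\psi$ grows linearly.

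The relation between such deformations and the stable norm goes back to Barbot \cite{Bar10}. The norm below is that of McShane--Rivin \cite{MR95}; we need a quantitative form of its strict convexity.

\begin{proposition}\label{prop:torus}
The domain $A^\sU_{\{1\}}(\omega\oplus1)$ is not a polygon. Moreover, there are $\psi\in\hom(\Gamma,\R)$ and $r>0$ so that $\omega\oplus e^\psi$ is not $P_1$-Anosov, but $\ell(\gamma)-\psi(\gamma)\geq e^{-r\tl{\gamma}}$ for all $\gamma\neq1$. For this $\psi$, the supremum of $\psi/\ell$ over non-trivial elements is not attained.
\end{proposition}

\begin{proof}
Each primitive class $u\in H_1(\Gamma;\Z)=\Z^2$ contains a unique oriented simple closed geodesic $\gamma_u$. Put $\nu(nu)=n\ell(\gamma_u)$ for integers $n\geq0$.

Any finite collection of closed curves with total class $v$ has length at least $2\nu(v)$. Indeed, we may put the curves in general position and resolve the crossings compatibly with orientations, at an arbitrarily small cost in length. This produces disjoint simple curves, and those which are non-zero in homology are homotopic to $\gamma_{\pm u}$ for a single $u$. It follows that $\ell(\gamma)\geq\nu([\gamma])$ and that $\nu$ is subadditive. Also $\nu(v)\geq c\lvert v\rvert$, because $\ell$ grows linearly. So $\nu$ extends to a norm on $\R^2$. If $\psi$ has dual norm less than $1$, then $\ell-\psi\geq c\ell$. If it has dual norm at least $1$, then $\inf_u(\ell-\psi)(\gamma_u)/\ell(\gamma_u)\leq0$. Thus $A^\sU_{\{1\}}(\omega\oplus1)$ is the open unit ball of the dual norm.

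Let $u$ and $v$ be independent primitive classes, and put $x=\nu(u)$ and $y=\nu(v)$. The geodesics $\gamma_u$ and $\gamma_v$ cross at some angle $\vartheta\in(0,\pi)$. Let $a$ and $b$ be the corresponding loops based at the crossing, and put $z=\ell(ab)$. Multiplying the two matrices gives
\begin{align*}
\cosh z&=\cosh x\cosh y+\sinh x\sinh y\cos\vartheta,\\
\tr\omega([a,b])&=2-4(\sinh x\sinh y\sin\vartheta)^2.
\end{align*}
The commutator is thus non-trivial, hence hyperbolic, and so $\sinh x\sinh y\sin\vartheta>1$. Using $1-\cos\vartheta\geq\frac12\sin^2\vartheta$, we find
\[
(x+y-z)\sinh(x+y)\geq\cosh(x+y)-\cosh z\geq\frac{1}{2\sinh x\sinh y}.
\]
Since $\nu(u+v)\leq z$, it follows that
\begin{equation}\label{eq:strict}
\nu(u)+\nu(v)-\nu(u+v)\geq e^{-2(\nu(u)+\nu(v))}.
\end{equation}
So $\nu$ is not linear on any open cone. Hence neither its unit ball nor the dual ball is a polygon.

Now let $h=(1,\sqrt2)$, and choose a linear functional $\psi\leq\nu$ with $\psi(h)=\nu(h)$. It has dual norm $1$, so $\omega\oplus e^\psi$ is not $P_1$-Anosov and $\sup\psi/\ell=1$. The function $J=\nu-\psi$ is non-negative and sublinear, and $J(h)=0$.

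Let $u=(u_1,u_2)$ be primitive. Since $\lvert2u_1^2-u_2^2\rvert\geq1$, we have $\lvert\det(u,h)\rvert\geq c/\lvert u\rvert$. Choose $v\in\Z^2$ so that $\det(u,v)=\pm1$ has the sign of $\det(u,h)$. Then $v=su+th$ with $0<t\leq C\lvert u\rvert$. After adding a multiple of $u$ to $v$, we may assume that $0\leq s<1$. Then $J(v)\leq J(u)$ and $\lvert v\rvert\leq C\lvert u\rvert$, so \eqref{eq:strict} gives
\[
2J(u)\geq J(u)+J(v)-J(u+v)\geq e^{-C\lvert u\rvert}.
\]
If $[\gamma]=nu$ with $n\geq1$, then $\ell(\gamma)-\psi(\gamma)\geq J(u)$ and $\lvert u\rvert\leq C\tl{\gamma}$. If $[\gamma]=0$ and $\gamma\neq1$, then $\ell(\gamma)-\psi(\gamma)=\ell(\gamma)\geq c$. This proves the lower bound for large $r$. In particular, $\psi(\gamma)/\ell(\gamma)<1$ for all $\gamma\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\omega\oplus e^\psi$ from Proposition~\ref{prop:torus}, with $Q=(1,0)$. Its internal gaps grow linearly, its mixed eigenvalue gap is at least $e^{-r\tl{\gamma}}$ for $\gamma\neq1$, and its mixed singular value gap is $\log\norm{\omega}-\psi\geq\ell-\psi\geq0$. This settles both assertions about mixed triples.

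For internal triples, take $m=1$ and the classical representation which sends free generators $a$ and $b$ to
\[
\rho(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad\rho(b)=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
It is not Anosov, since $\rho(a)$ is unipotent. Consider a reduced word, which by symmetry we may assume begins with $a^{\pm1}$. Follow the first row $(x,y)$ of the images of its non-empty prefixes. Appending $a^{\pm1}$ adds $\pm2x$ to $y$, and appending $b^{\pm1}$ adds $\pm2y$ to $x$. By induction, $x$ and $y$ are non-zero integers, $xy$ has the sign of the last exponent, and the entry changed last exceeds in magnitude both entries of the preceding row. Hence $\norm{\rho(\gamma)}\geq\wl{\gamma}$ for $\Sigma=\{a^{\pm1},b^{\pm1}\}$, and
\[
\log\frac{\sigma_1(\rho(\gamma))}{\sigma_2(\rho(\gamma))}=2\log\norm{\rho(\gamma)}\geq2\log\wl{\gamma}.\qedhere
\]
\end{proof}

\section{Deformation Domains of Reducible Anosov Representations}

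\subsection{Facets of Deformation Domains}

The rationality of facets comes from the speed of approximation in Proposition~\ref{prop:dichotomy}: no irrational line is approximated so well by lattice vectors at every scale.

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
As observed in \cite{Lah24}, all the $\zeta^\varphi$ agree on an infinite order element of $[\Gamma,\Gamma]$. So those which are $P_\theta$-Anosov have a common configuration $Q$. For each triple of $Q$, abbreviate
\[
g^\varphi_{i,j,k}=g^{\zeta^\varphi}_{i,j,k}=g^\zeta_{i,j,k}+\varphi_i-\varphi_j.
\]
The internal gaps do not depend on $\varphi$, and they grow linearly because $A\neq\emptyset$. Thus $\varphi\in A$ if and only if all its mixed gaps grow linearly.

(1) Let $B$ be the closed convex set of $\varphi$ whose mixed gaps are all non-negative. The set $A$ is open and contained in $B$. If $\varphi'\in A$, $\varphi''\in B$ and $0\leq t<1$, then each gap of $(1-t)\varphi'+t\varphi''$ is at least $1-t$ times the corresponding gap of $\varphi'$. So this point lies in $A$. Every interior point of $B$ has this form.

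(2) If $\varphi\in\partial A$, then $\varphi\in B\setminus A$. So some mixed gap is non-negative and does not grow linearly. Apply Proposition~\ref{prop:dichotomy}(1) to the pair \eqref{eq:pair} associated to $\zeta^\varphi$.

(3) Put a Euclidean norm on $W=\hom(\Gamma,D_\sU)$. Let $H$ be a facet hyperplane, let $H_0$ be the parallel linear hyperplane, and let $H_0^\perp\subseteq W^*$ be the line annihilating $H_0$. Choose $\varphi$ in the interior of $H\cap\partial A$ relative to $H$, and let $(i,j,k)$ and $\gamma_n$ be given by (2).

For $\gamma\in\Gamma$, define $u_\gamma\in W^*$ by $u_\gamma(\chi)=\chi_j(\gamma)-\chi_i(\gamma)$. The map $\chi\mapsto\chi_j-\chi_i$ sends $W$ onto $\hom(\Gamma,\R)$, so its transpose embeds $H_1(\Gamma;\R)$ in $W^*$. The $u_\gamma$ form the image $\Lambda$ of the integral lattice, which is therefore a discrete subgroup of $W^*$. Write $u_n=u_{\gamma_n}$. Then $\lvert u_n\rvert\leq C\tl{\gamma_n}=e^{o(n)}$.

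Fix $\varphi'\in A$. The numbers $g^{\varphi'}_{i,j,k}(\gamma_n)$ have a positive lower bound, so
\[
u_n(\varphi-\varphi')=g^{\varphi'}_{i,j,k}(\gamma_n)-g^{\varphi}_{i,j,k}(\gamma_n)>0
\]
for large $n$. In particular, $u_n\neq0$. For all $\chi$ in a fixed ball about $0$ in $H_0$, we have $\varphi\pm\chi\in B$, and hence
\[
\lvert u_n(\chi)\rvert\leq g^\varphi_{i,j,k}(\gamma_n)\leq e^{-cn}.
\]
So $u_n$ lies within $Ce^{-cn}$ of the line $H_0^\perp$, and therefore $\lvert u_n\wedge u_{n+1}\rvert\leq e^{-cn+o(n)}\to0$. These bivectors lie in the discrete group $\wedge^2\Lambda$, so they vanish for large $n$. Thus, from some index on, the $u_n$ are non-zero integer multiples of a single $u\in\Lambda$. The distance from $u$ to $H_0^\perp$ is at most that from $u_n$ to $H_0^\perp$, so it is zero. Hence $u_n$ spans $H_0^\perp$ for large $n$, and $H$ is a level set of $u_n$.
\end{proof}

\subsection{Polytopes as Deformation Domains}

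Suppose now that $\Gamma$ is free. We will produce each facet from a Schottky group, and then combine the facets using tensor products. For a free basis $X$, let $\norm{\gamma}_X$ denote cyclically reduced length.

\begin{lemma}\label{lem:schottky}
Let $X$ be a free basis of $\Gamma$, let $a\in X$, and let $t>0$. There is a representation $\omega\colon\Gamma\to\SL_2(\R)$ with $\log\lambda_1(\omega(a))=t$ and $\log\lambda_1(\omega(\gamma))\geq t\norm{\gamma}_X$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Choose half-planes $H_a^\pm$ in the hyperbolic plane at distance exactly $2t$. For the other $x\in X$, choose half-planes $H_x^\pm$ near distinct ideal points outside the closures of $H_a^\pm$, so small that all mutual distances are at least $2t$. For each $x\in X$, let $\omega(x)$ lift the translation along the common perpendicular which takes $\partial H_x^-$ to $\partial H_x^+$. This defines a Schottky group in which $a$ has translation length $2t$. In each period, the axis of $\gamma\neq1$ crosses $\norm{\gamma}_X$ translates of the fundamental domain, each time between distinct sides. So its translation length $2\log\lambda_1(\omega(\gamma))$ is at least $2t\norm{\gamma}_X$.
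\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
Necessity is Theorem~\ref{thm:facets}(3). For sufficiency, we work over $\R$ and extend scalars if $\K=\C$. Let $P$ be a non-empty bounded open convex polytope with rational normals. Every automorphism of $H_1(\Gamma;\Z)$ lifts to $\Gamma$, so every primitive homology class is represented by a member of a free basis. We may thus write
\[
P=\{\psi\in\hom(\Gamma,\R):\psi(a_l)<c_l\text{ for }1\leq l\leq n\},
\]
where $c_l\in\R$ and $a_l$ belongs to a free basis $X_l$. Choose $R$ so that $\lvert c_l\rvert\leq R$ and $\lvert\psi(x)\rvert\leq R$ for all $l$, $x\in X_l$, and $\psi\in P$. Put $t=R+2$.

Let $\omega_l$ be given by Lemma~\ref{lem:schottky} for $X_l$, $a_l$ and $t$, and put $\ell_l=\log\lambda_1\circ\omega_l$. Let $\chi_l\in\hom(\Gamma,\R)$ take the value $t-c_l$ at $a_l$ and vanish on the rest of $X_l$. Define
\[
\zeta_1=\bigotimes_{l=1}^n\omega_l,\qquad
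\tau=\bigoplus_{l=1}^n\Bigl(e^{\chi_l}\bigotimes_{l'\neq l}\omega_{l'}\Bigr),\qquad
\zeta_2=\tau\oplus e^{\chi_0}\mathrm{id}_{\R^N},
\]
where $\chi_0=-\frac1N\log\lvert\det\tau\rvert$ and $N$ is so large that $\lvert\chi_0\rvert\leq1$ on $X_1$. Then $\zeta=\zeta_1\oplus\zeta_2$ is block normalized. Its deformation with parameter $\psi$ is a scalar multiple of $\zeta_1\oplus e^\psi\zeta_2$.

Take $\theta=\{1\}$ and $Q=(1,0)$. The internal gap is $2\min_l\ell_l$, which grows linearly. The mixed gap is
\begin{equation}\label{eq:min}
\min\Bigl\{\ell_1-\chi_1-\psi,\ \dots,\ \ell_n-\chi_n-\psi,\ \sum_{l=1}^n\ell_l-\chi_0-\psi\Bigr\}.
\end{equation}

Let $\psi\in P$. Then $(\chi_l+\psi)(a_l)\in[t-2R,t)$, and so $\lvert\chi_l+\psi\rvert<t$ on all of $X_l$. Likewise $\lvert\chi_0+\psi\rvert<t$ on $X_1$. Since $\ell_l(\gamma)\geq t\norm{\gamma}_{X_l}$, every term of \eqref{eq:min} grows linearly. So $\psi\in A^\sU_{\{1\}}(\zeta)$, with configuration $Q$.

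Conversely, let $\psi\in A^\sU_{\{1\}}(\zeta)$. Since $P\neq\emptyset$, its configuration is also $Q$, so \eqref{eq:min} is positive at each $a_l$. The $l$th term at $a_l$ is $c_l-\psi(a_l)$. Hence $\psi\in P$.
\end{proof}

We close with the two points at which the eigenvalue criterion of Theorem~\ref{thm:main} might still be improved.

\begin{question}\label{que:open}
In Theorem~\ref{thm:main}\textup{(2)}, is it enough that the internal gaps tend to infinity? Is it enough that the mixed gaps are bounded below by $e^{-o(\tl{\gamma})}$?
\end{question}

An affirmative answer to the first question would settle a case of Swarup's question on the quasiconvexity of malnormal subgroups \cite{Bes04}. Indeed, suppose that $\Gamma$ is a malnormal subgroup of a hyperbolic group $G$ which has a $P_k$-Anosov representation $\rho$. Distinct conjugacy classes of $\Gamma$ remain distinct in $G$, so the $k$th eigenvalue gap of $\rho|_\Gamma$ tends to infinity. If this made $\rho|_\Gamma$ Anosov, then $\Gamma$ would be undistorted in $G$, and hence quasiconvex.

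\begin{thebibliography}{GGKW17}

\bibitem[AMS95]{AMS95} H.~Abels, G.~Margulis, and G.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995).

\bibitem[Bar10]{Bar10} T.~Barbot, \emph{Three-dimensional Anosov flag manifolds}, Geom. Topol. \textbf{14} (2010).

\bibitem[Bes04]{Bes04} M.~Bestvina, \emph{Questions in geometric group theory}, problem list, 2004.

\bibitem[BM19]{BM19} A.~Blumenthal and I.~D.~Morris, \emph{Characterization of dominated splittings for operator cocycles acting on Banach spaces}, J. Differential Equations \textbf{267} (2019).

\bibitem[BF26]{BF26} M.~Bobb and J.~Farre, \emph{Boundary of Anosov coaffine representations}, arXiv:2610.14897.

\bibitem[BGa19]{BGa19} J.~Bochi and E.~Garibaldi, \emph{Extremal norms for fiber-bunched cocycles}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[BGo09]{BGo09} J.~Bochi and N.~Gourmelon, \emph{Some characterizations of domination}, Math. Z. \textbf{263} (2009).

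\bibitem[BPS19]{BPS19} J.~Bochi, R.~Potrie, and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[BQ07]{BQ07} X.~Bressaud and A.~Quas, \emph{Rate of approximation of minimizing measures}, Nonlinearity \textbf{20} (2007).

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CLT01]{CLT01} G.~Contreras, A.~O.~Lopes, and Ph.~Thieullen, \emph{Lyapunov minimizing measures for expanding maps of the circle}, Ergodic Theory Dynam. Systems \textbf{21} (2001).

\bibitem[CDP90]{CDP90} M.~Coornaert, T.~Delzant, and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[GS01]{GS01} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001).

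\bibitem[GGKW17]{GGKW17} F.~Gu\'eritaud, O.~Guichard, F.~Kassel, and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017).

\bibitem[GW12]{GW12} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012).

\bibitem[Kap01]{Kap01} I.~Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. \textbf{11} (2001).

\bibitem[KLP18]{KLP18} M.~Kapovich, B.~Leeb, and J.~Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. \textbf{22} (2018).

\bibitem[KP22]{KP22} F.~Kassel and R.~Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. \textbf{18} (2022).

\bibitem[Lab06]{Lab06} F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006).

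\bibitem[Lah23]{Lah23} M.~Lahn, \emph{Reducible suspensions of Anosov representations}, arXiv:2312.09886.

\bibitem[Lah24]{Lah24} M.~Lahn, \emph{Which reducible representations are Anosov?}, arXiv:2411.15321.

\bibitem[MR95]{MR95} G.~McShane and I.~Rivin, \emph{Simple curves on hyperbolic tori}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995).

\bibitem[Mor10]{Mor10} I.~D.~Morris, \emph{A rapidly-converging lower bound for the joint spectral radius via multiplicative ergodic theory}, Adv. Math. \textbf{225} (2010).

\bibitem[Tso20]{Tso20} K.~Tsouvalas, \emph{Anosov representations, strongly convex cocompact groups and weak eigenvalue gaps}, arXiv:2008.04462.

\end{thebibliography}

\end{document}
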